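\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ball}{\mathrm{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textit{\textbf{#1}}}

\begin{document}

\title{\bf Green functions for killed random walks\\ in Lipschitz cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study centered lattice random walks killed on leaving a Lipschitz cone of $\R^d$, convex or not. Under a mild moment hypothesis, we give a necessary and sufficient condition on the step distribution for the Green function $G(x,y)$ to behave like the Brownian one, corrected by two discrete harmonic functions, as $|x-y|\to\infty$. The asymptotic is uniform in both points, up to the boundary. We deduce the optimal tail condition for it, and the asymptotic of the absorption probabilities. We also prove that the positive harmonic function is unique. In a convex cone of exponent $p>2$ this requires only the moment of order $p$, which is already needed to construct that function.
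\end{abstract}

\noindent{\it AMS Subject Classification: primary 60G50, 31C35; secondary 60J45, 60F05}

\section{Introduction and main results}

Random walks confined to cones appear in the study of non-colliding particles, in representation theory and in the enumeration of lattice paths. To condition such a walk on surviving forever, one needs a positive harmonic function of the killed process. All these functions are described by the Martin compactification, the smallest one to which the kernels $y\mapsto G(x,y)/G(x_0,y)$ extend continuously. One therefore wants the asymptotic of the Green function $G$ along every path to infinity, including the paths that follow the boundary.

For walks with \emph{zero drift}, Raschel \cite{Ra} solved this problem by complex analysis for one nearest neighbor walk in the quarter-plane for each dihedral group of order $2n$, $n\geq3$. Denisov and Wachtel \cite{DW15,DW19} then constructed a harmonic function $V$ and proved limit theorems for general centered walks. The half-space was treated in \cite{Uc,DWh}.

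The closest result to ours is that of Duraj, Raschel, Tarrago and Wachtel \cite{DRTW}. They consider a \emph{convex} cone of exponent $p$ and a \emph{fixed} starting point $x$. They find the asymptotic of $G(x,y)$ in all directions, and deduce the uniqueness of $V$, when the steps have a moment of order larger than
\begin{equation}\label{old}
p+q_*+d-2+(2-p)^+ .
\end{equation}
Here $q_*$ is the supremum of the exponents of the tangent cones away from the vertex. For $C^2$ cones the order (\ref{old}) itself suffices, and so does a pointwise bound on the step distribution. They also show by examples that long jumps can destroy the asymptotic.

Concerning harmonic functions, $V$ is constructed in \cite{DW24} under essentially minimal moments, for cones whose r\'eduite vanishes linearly at the boundary. This excludes the orthants and Weyl chambers of rank at least three. Uniqueness is known for bounded elliptic steps in Lipschitz domains \cite{MS}, and in convex cones when the exit time has infinite mean \cite{IR}. Gaussian estimates and central limit theorems in Lipschitz domains, under strong moment assumptions, go back to Varopoulos \cite{Va1,Va2}.

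\emph{In this article we characterize the walks whose Green function has the expected asymptotic, uniformly in both arguments, in a cone which need be neither convex nor smooth.} It follows in particular that the term $(2-p)^+$ in (\ref{old}) is superfluous. We also show that the uniqueness of $V$ holds under much weaker moments than the asymptotic of $G$.

\subsection{Random walks under consideration and exponents of the cone}

Let $d\geq2$. Consider an open cone $K$ and a walk $Z_n=Z_0+S_n$, where $S_n=X_1+\dots+X_n$ and the $X_k$ are independent copies of a vector $X$ with law $\mu$. We assume:
\begin{itemize}
\item[(H1)] $K=\{x\in\R^d: x_d>\varphi(x_1,\dots,x_{d-1})\}$, with $\varphi$ Lipschitz and positively homogeneous of degree one;
\item[(H2)] $X$ has mean zero and identity covariance, and its support generates a lattice $\Lambda$, of covolume $|\Lambda|$.
\end{itemize}
Up to a rotation, (H1) covers every open convex cone other than $\R^d$ and every planar wedge of opening less than $2\pi$. The identity covariance is only a choice of coordinates.

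Set $e=(0,\dots,0,1)$ and $\delta(x)=\operatorname{dist}(x,K^c)$. Let $u$ be the r\'eduite of $K$: it is continuous on $\R^d$, zero outside $K$, positive and harmonic in $K$, and homogeneous of some degree $p>0$, the exponent of $K$. We normalize it by $\int_{|\theta|=1}u(\theta)^2\,\mathrm d\theta=1$, and we put
\[
u_t(x)=u(x+te),\qquad \rho_t(x)=u_1(x)/u_t(x).
\]
We fix a \emph{boundary exponent}, that is, a number $q>0$ such that
\begin{equation}\label{defq}
u_t(x)\leq C(t/s)^q\,u_s(x),\qquad x\in\overline K,\quad 0<s\leq t\leq |x|.
\end{equation}
Such numbers exist by Harnack's inequality. One can take $q=1$ for planar wedges and $C^2$ cones, and $q=q_*$ for convex polyhedral cones. For any convex cone one can take $q=p$, or any $q>q_*$; see Remark~\ref{remq}. With $Q=\max\{2,p,q\}$, our last standing hypothesis is
\begin{itemize}
\item[(H3)] $\E|X|^Q<\infty$ and $\E[|X|^2\log(1+|X|)]<\infty$.
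\end{itemize}
When $q\leq p\vee 2$, and in particular for convex cones with $q=p$, this is the moment condition of \cite{DW24}. For $p\geq2$ the limit (\ref{defV}) below can be infinite without it \cite{DW15,DW24}. We make no claim about walks that violate (H3).

Let $E=K\cap\Lambda$ and $\tau=\inf\{n\geq0:Z_n\notin K\}$. For $x,y\in E$, define
\[
P_n(x,y)=\PP_x[Z_n=y,\tau>n],\qquad G(x,y)=\sum_{n\geq0}P_n(x,y).
\]
A function $h$ on $E$, extended by zero, is \emph{harmonic} if $h(x)=\E_x[h(Z_1)]$ for all $x\in E$. A prime refers to the reversed walk, with steps $-X_k$. Two statements will also use a reachability condition:
\begin{itemize}
\item[(H4)] for each $M$ there is $M'$ such that every $y\in E$ with $|y|\geq M'$ is the end of a path of positive probability which lies in $K\cap\Ball(y,M')$ and starts in $\{\delta\geq M\}$.
\end{itemize}
This is automatic for planar wedges and $C^1$ cones, since one can repeat a step pointing towards the nearby boundary. For convex cones it follows by iterating the irreducibility hypothesis of \cite{DRTW}.

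\subsection{Main results}

Hypotheses (H1), (H2) and (H3) are in force throughout. We shall see in Proposition~\ref{propV} that
\begin{equation}\label{defV}
V(x)=\lim_{n\to\infty}\E_x[u(Z_n);\tau>n]
\end{equation}
exists, is harmonic, and is comparable to $u_1(x)$ as soon as $\delta(x)$ exceeds a constant. Let $g$ be the Green function of standard Brownian motion killed outside $K$. The asymptotic we are interested in is
\begin{equation}\label{A}
G(x,y)=|\Lambda|\,\frac{g(x,y)}{u(x)u(y)}\Big[V(x)V'(y)+o\big(u_1(x)u_1(y)\big)\Big],\qquad |x-y|\to\infty .
\end{equation}
Given $x,y\in E$, write $R=1\vee|x-y|$ and
\[
H(x,y)=\frac{\rho_R(x)\rho_R(y)}{R^{d-2}},\qquad
\cG_R(x,z)=\int_{1+|x-z|}^R\frac{\rho_s(x)\rho_s(z)}{s^{d-1}}\,\mathrm ds .
\]
These kernels depend on the cone only. They give the size of the Brownian Green function between the points shifted by $e$, when time is restricted to $[1,R^2]$.

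\begin{thm}\label{main}
The asymptotic (\ref{A}) holds uniformly in $x,y\in E$ if and only if, uniformly as $R\to\infty$,
\begin{equation}\label{N}
\cJ(x,y):=\sum_{\substack{z,w\in E\\ |z-x|\leq R/4,\ |w-y|\leq R/4}}\cG_R(x,z)\,\mu(w-z)\,\cG_R(w,y)=o\big(H(x,y)\big).
\end{equation}
\end{thm}

Thus the only obstruction is a single jump from near $x$ to near $y$. A criterion in the same spirit was found by Caravenna and Doney \cite{CD} for the strong renewal theorem on the line. In terms of tails, the answer is as follows.

\begin{thm}\label{tail}
Put $r(s)=(p\vee s)+s+d-2$.
\begin{itemize}
\item[\rm(i)] If $\PP[|X|>t]=o(t^{-r(q)})$, then (\ref{A}) holds uniformly in $x,y\in E$.
\item[\rm(ii)] Suppose that $u(\sigma+te)=O(t^s)$ as $t\to0$ for some $\sigma\in\partial K\setminus\{0\}$, and that $r(s)>Q$. Then there is a walk satisfying {\rm(H2)}, {\rm(H3)} and $\PP[|X|>t]=O(t^{-r(s)})$ for which (\ref{A}) does not hold uniformly.
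\end{itemize}
\end{thm}

For a planar wedge of opening at least $\pi$, the condition in (i) follows from (H3). For the other wedges, and for $C^2$ cones and convex polyhedral cones with $d\geq3$, part (ii) applies with $s=q$. In these cases $o$ cannot be replaced by $O$ in (i). For every convex cone other than the half-plane, the critical order of moments is exactly $p+q_*+d-2$.

Part (i) is a case of the next statement, which asks less when only some pairs $(x,y)$ are considered.

\begin{prop}\label{ab}
Let $a,b\geq0$, with $a,b>0$ if $d=2$, and let $C_0\geq1$. Consider the pairs $(x,y)$ such that
\[
u_R(x)\leq C_0(R/t)^a u_t(x),\qquad u_R(y)\leq C_0(R/t)^b u_t(y),\qquad 1\leq t\leq R.
\]
Then (\ref{A}) holds uniformly on these pairs under either of the following conditions:
\begin{itemize}
\item[\rm(i)] $\PP[|X|>t]=o(t^{-(a+b+d-2)})$;
\item[\rm(ii)] $a,b\neq2$ and $\mu(v)=o(|v|^{-((a\vee2)+(b\vee2)+d-2)})$.
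\end{itemize}
\end{prop}

For a fixed starting point the formula becomes explicit.

\begin{cor}\label{fixed}
Assume {\rm(H4)} and $\PP[|X|>t]=o(t^{-(p+q+d-2)})$. For every $x\in E$, as $|y|\to\infty$ in $E$ in any manner,
\begin{equation}\label{Afixed}
G(x,y)=\frac{2|\Lambda|}{2p+d-2}\,\big(V(x)+o(1)\big)\,\frac{V'(y)}{|y|^{2p+d-2}}.
\end{equation}
Hence the Martin boundary, for any reference point $x_0$ with $V(x_0)>0$, is a single point. Moreover, as $|z|\to\infty$ in $\Lambda\setminus K$,
\[
\PP_x[Z_\tau=z]=\frac{2|\Lambda|}{2p+d-2}\,\big(V(x)+o(1)\big)\,\frac{\E[V'(z-X)]}{|z|^{2p+d-2}}+o\big(|z|^{-(p+q+d-2)}\big).
\]
\end{cor}

After a linear change of coordinates, the walks of \cite{Ra} live in the wedge of opening $\pi/n$, with $p=n$ and $|\Lambda|=2/\sin(2\pi/n)$. For them $V=V'$ is a multiple of the polynomial $f_n$ of that paper, and (\ref{Afixed}) is its Theorem~1.

\subsection{Harmonic functions and comparison with Brownian motion}

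The results of this subsection are proved in Section~\ref{sec3}. They need no moments beyond (H3).

\begin{prop}\label{propV}
The limit (\ref{defV}) exists and is harmonic. It satisfies $0\leq V\leq Cu_1$, and $V(x)/u(x)\to1$ as $\delta(x)\to\infty$. Under {\rm(H4)}, $V'\geq cu_1$ outside a finite subset of $E$.
\end{prop}

Write the transition density of the killed Brownian motion as $u(x)u(y)\kappa_t(x,y)$, and set
\[
D_t(x,y)=t^{-d/2}\rho_{\sqrt t}(x)\rho_{\sqrt t}(y).
\]

\begin{thm}\label{llt}
If the walk is strongly aperiodic, then as $n\to\infty$, uniformly in $x,y\in E$,
\[
P_n(x,y)=|\Lambda|\,V(x)V'(y)\,\kappa_n(x,y)+o\big(D_n(x,y)\big).
\]
\end{thm}

\begin{thm}\label{uniq}
Under {\rm(H4)}, every non-negative harmonic function is a multiple of $V$.
\end{thm}

For a convex cone with $p>2$, Theorem~\ref{uniq} only requires $\E|X|^p<\infty$. In the orthant of $\R^d$, $d\geq3$, this means $d$ moments, where (\ref{old}) asks for more than $3d-3$. The exit time is then integrable, so the uniqueness theorem of \cite{IR} does not apply.

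Section~\ref{sec2} gathers preparatory estimates. Section~\ref{sec3} deals with harmonic functions and the local limit theorem, and Section~\ref{sec4} with the Green functions.

\section{Estimates for the r\'eduite and for the free walk}\label{sec2}

The positive constants $c,C$ may depend on $K$, $q$ and $\mu$, and $\asymp$ means that a ratio lies between two such constants. Hypotheses (H1)--(H3) are invariant under time reversal, so each estimate drawn from them has a primed version.

\subsection{The r\'eduite and the Brownian heat kernel}

Let $\ell\geq1$ be a Lipschitz constant of $\varphi$, let $L=\ell+1$, and let
\[
\Gamma=\{\xi\in\R^d:\xi_d\geq\ell\,|(\xi_1,\dots,\xi_{d-1})|\}.
\]
Then $K+\Gamma\subset K$, and $L|z|e-z\in\Gamma$ for every $z\in\R^d$. Also $\delta(x+te)\asymp\delta(x)+t$ for $x\in\overline K$ and $t>0$. We fix a large ball $\cB$, centered far enough along $e$, with the following properties:
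\begin{itemize}
\item $\cB+\overline{\Ball}(0,1)\subset\Gamma$;
\item the sets $2^j\cB$, $j\geq0$, are disjoint;
\item for $t\geq1$, the set $t\cB$ contains $\asymp t^d$ points of $\Lambda$.
\end{itemize}
We denote by $B$ the Brownian motion and by $\zeta$ its exit time from $K$.

\begin{lem}\label{lemu}
Let $x\in\overline K$.
\begin{itemize}
\item[\rm(i)] $u(z+\xi)\geq u(z)$ for $z\in\R^d$ and $\xi\in\Gamma$.
\item[\rm(ii)] $u_t(x)\asymp t^p$ for $t\geq|x|$, and $u_s(x)\leq u_t(x)\leq C(t/s)^{p\vee q}u_s(x)$ for $0<s\leq t$.
\item[\rm(iii)] $u_s(x+z)\leq Cu_{s+|z|}(x)$ for $z\in\R^d$ and $s\geq0$. If $s>0$, this is at most $C(1+|z|/s)^Qu_s(x)$.
\item[\rm(iv)] $u_s(x)-u(x)\leq C_A\,s\,u(x)/\delta(x)$ for $0<s\leq A\delta(x)$.
\end{itemize}
\end{lem}

\begin{proof}
The function $(u-u(\cdot+\xi))^+$ is subharmonic in $K$ and vanishes on $\partial K$. By continuity and homogeneity of $u$ it is $o(|z|^p)$ at infinity. It is therefore zero, by the Phragm\'en--Lindel\"of principle in cones. This proves (i).

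If $t\geq|x|$, then $x/t+e$ stays in a compact subset of $K$, so $u_t(x)\asymp t^p$. With (\ref{defq}) this gives (ii). By (i) we have $u_s(x+z)\leq u_{s+L|z|}(x)$, so (iii) follows from (ii). Finally, (iv) follows from Harnack's inequality and the bound $|\nabla u|\leq Cu/\delta$.
\end{proof}

In particular $u_s(x)\asymp u_s(y)$ when $x,y\in \overline K$ and $|x-y|\leq Cs$. We shall often use Lemma~\ref{lemu} without mention.

\begin{rem}\label{remq}\rm
Let us justify the values of $q$ given in the introduction. For wedges and $C^2$ cones, $u(x)\asymp|x|^{p-1}\delta(x)$, so that $q=1$ works.

Now let $K$ be convex and let $\sigma\in\partial K$ be a unit vector, with tangent cone $K_\sigma$ of exponent $q_\sigma$. Suppose that $\mathcal C\ni e$ is an open convex cone of exponent $\nu$ and that $x+(\mathcal C\cap\Ball(0,\lambda))\subset K$ for all $x\in\overline K$ near $\sigma$. Bound $u(x+\cdot)$ from below by means of the harmonic measure of a cap around $te$ in $\mathcal C\cap\Ball(0,t)$. The Harnack and boundary Harnack inequalities give $u_s(x)\geq c(s/t)^\nu u_t(x)$ for $s\leq t\leq\lambda$.

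By convexity we may take for $\mathcal C$ the cone $K$ itself, or any cone whose section is relatively compact in that of $K_\sigma$. If $K$ is polyhedral we may take $K_\sigma$. Compactness and homogeneity then yield (\ref{defq}). Conversely, $K\subset\sigma+K_\sigma$ gives $u(\sigma+te)=O(t^{q_\sigma})$.
\end{rem}

We use the following results of Gyrya and Saloff-Coste \cite[Chapter~5]{GS}, valid in any domain above the graph of a Lipschitz function. For all $t>0$ and $x,y\in K$,
\begin{equation}\label{gauss}
c\,D_t(x,y)\exp(-C|x-y|^2/t)\leq u_1(x)u_1(y)\kappa_t(x,y)\leq C\,D_t(x,y)\exp(-c|x-y|^2/t).
\end{equation}
Moreover $\kappa$ satisfies the parabolic Harnack inequality up to the boundary, and hence a H\"older estimate. There is $\alpha>0$ such that
\begin{equation}\label{holder}
u_1(x)u_1(y)\,|\kappa_{s}(z,w)-\kappa_t(x,y)|\leq C\eta^\alpha D_t(x,y)
\end{equation}
whenever $\eta\leq1/2$, $|z-x|\vee|w-y|\leq\eta\sqrt t$ and $|s-t|\leq\eta^2t$. Thus $\kappa_t$ extends continuously to $\overline K\times\overline K$. Its value at the vertex is read off from the first term of the Bessel expansion in \cite[Lemma~1]{BS}:
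\begin{equation}\label{vertex}
\kappa_t(0,y)=c_K\,t^{-p-d/2}\exp(-|y|^2/2t),\qquad \frac1{c_K}=\int_0^\infty s^{2p+d-1}\exp(-s^2/2)\,\mathrm ds .
\end{equation}

\subsection{The free walk}

Let the walk stay in place with probability $1/2$ at each step, and then dilate space by $\sqrt2$. Up to the dilation, this doubles $G$ and preserves the harmonic functions. By homogeneity it leaves (H1)--(H4), the tail conditions, (\ref{A}) and (\ref{N}) invariant. \emph{We may therefore assume from now on that the walk is strongly aperiodic.} The classical local limit theorem \cite{Sp} then states that, uniformly in $z\in\Lambda$,
\begin{equation}\label{gned}
\PP[S_n=z]=|\Lambda|(2\pi n)^{-d/2}\exp(-|z|^2/2n)+o(n^{-d/2}).
\end{equation}

Put $S_m^*=\max_{k\leq m}|S_k|$. We apply the Fuk--Nagaev inequality \cite{FN}, in its maximal form, to each coordinate. It shows that for every $\nu\geq1$ there are $\gamma_\nu,C_\nu>0$ with
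\begin{equation}\label{FN}
\PP\Big[S_m^*>t,\ \max_{k\leq m}|X_k|\leq\gamma_\nu t\Big]\leq C_\nu(m/t^2)^\nu,\qquad m\geq1,\ t>0.
\end{equation}
Take $\nu=Q/2+1$, add $m\PP[|X|>\gamma_\nu t]$ and integrate. We get
\begin{equation}\label{FN2}
\E\big[(S_m^*/\sqrt m)^Q;S_m^*>t\big]\leq Cm^{1-Q/2}\,\E\big[|X|^Q;|X|>ct\big]+Cm/t^2 .
\end{equation}
In particular the variables $(S_m^*/\sqrt m)^Q$ are uniformly integrable. Finally, (H3) implies that for each $\gamma>0$,
\begin{equation}\label{lambda}
\lambda_\gamma(t):=\E\big[|X|^Q;|X|>\gamma t\big]\sum_{1\leq k\leq t^2+1}k^{-Q/2}\longrightarrow0\qquad(t\to\infty).
\end{equation}

\section{Harmonic functions}\label{sec3}

\subsection{Construction of $V$}

Following \cite{DW24}, we correct $u$ by a Brownian potential in order to obtain a supermartingale. The next lemma allows us to do so without knowing the rate at which $u$ vanishes. Fix a Lipschitz function $\chi$ with $\mathbf 1_{[1,2]}\leq\chi\leq\mathbf 1_{[1/2,4]}$. Set
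\[
W_t(x)=t^{-2}\int_Kg(x,y)\,u(y)\,\chi(\delta(y)/t)\,\mathrm dy\quad\text{on }K,\qquad W_t=0\quad\text{outside }K.
\]

\begin{lem}\label{layer}
For all $t>0$ and $x\in K$, we have $W_t(x)\leq Cu(x)\min\{1,t/\delta(x)\}$.
\end{lem}

\begin{proof}
Let $f(y)=\E_y[u_t(B_\zeta);\zeta\leq t^2]$. Suppose that $\delta(y)\leq4t$. By the exterior cone condition, with probability at least $c$ the motion leaves $K$ before time $t^2$ and within distance $Ct$ of $y$. Hence $f(y)\geq cu(y)$, by Lemma~\ref{lemu}(iii). The Markov property gives
\[
cW_t(x)\leq t^{-2}\int_Kg(x,y)f(y)\,\mathrm dy=t^{-2}\,\E_x\big[(\zeta\wedge t^2)\,u_t(B_\zeta)\big]\leq\E_x[u_t(B_\zeta)]\leq u_t(x)-u(x).
\]
The last inequality holds because $u_t-u$ is non-negative and harmonic in $K$, with boundary values $u_t$. By Lemma~\ref{lemu}(iv), this proves the claim when $\delta(x)\geq t/2$. For the other $x$, stop the motion on entering $\{\delta\geq t/2\}$, where $W_t\leq Cu$, and use that $u(B_{s\wedge\zeta})$ is a supermartingale.
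\end{proof}

\begin{proof}[Proof of Proposition~\ref{propV}]
Write $\cL f(x)=\E f(x+X)-f(x)$. Let $\Phi(s)=s^{5/2}$ for $s\leq1$ and $\Phi(s)=s^Q$ for $s\geq1$, and put $\beta(t)=t^2\E[\Phi(|X|/t)]$. Then $\beta(s)\asymp\beta(t)$ when $s\asymp t$. Summing under the expectation and using (H3) shows that $\sum_{j\geq0}\beta(2^j)<\infty$.

Let $f$ be $u$ or one of the $W_t$. Let $x\in K$ and $\delta=\delta(x)$. We have $0\leq f\leq Cu$ on $\R^d$. The function $\frac12\Delta W_t=-t^{-2}u\,\chi(\delta(\cdot)/t)$ vanishes on $\Ball(x,3\delta/4)$ unless $t\asymp\delta$. On that ball it is thus bounded by $Cu(x)\delta^{-2}$, with Lipschitz constant at most $Cu(x)\delta^{-3}$. The interior Schauder estimates \cite[Chapter~4]{GT} give, uniformly in $t$,
\[
\delta|\nabla f|+\delta^2|\nabla^2f|+\delta^{5/2}[\nabla^2f]_{1/2}\leq Cu(x)\quad\text{on }\Ball(x,\delta/2).
\]
Consequently $f(x+z)$ differs from its second order Taylor polynomial at $x$ by at most $Cu(x)\Phi(|z|/\delta)$ for all $z\in\R^d$. For $|z|\geq\delta/2$ this uses Lemma~\ref{lemu}(iii) and (iv). By (H2),
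\begin{equation}\label{taylor}
|\cL f(x)-\tfrac12\Delta f(x)|\leq CF(x),\qquad F(x):=u(x)\beta(\delta(x))/\delta(x)^2 .
\end{equation}

Choose a summable sequence $c_j>0$ with $c_j/\beta(2^j)\to\infty$, and let $W=\sum_{j\geq0}c_jW_{2^j}$. If $2^j\leq\delta(x)<2^{j+1}$, then (\ref{taylor}) yields
\[
\cL W(x)\leq u(x)\,\delta(x)^{-2}\big(-c_j+C\beta(2^j)\big).
\]
So $\cL W\leq-F$ wherever $\delta$ is large, and in particular on $K+t_0e$ for some $t_0\geq1$.

On the other hand $|\cL u(x)|\leq CF(x+t_0e)$ on $K$. For $\delta(x)\geq1$ this follows from (\ref{taylor}). For $\delta(x)<1$ it follows from $|\cL u(x)|\leq Cu_1(x)$, a consequence of Lemma~\ref{lemu}(iii). The non-negative function $\widetilde W=W(\cdot+t_0e)$ therefore satisfies $\cL\widetilde W\leq-c|\cL u|$ on $K$, whence
\[
\E_x\sum_{k<\tau}|\cL u(Z_k)|\leq C\widetilde W(x)\leq\varpi(\delta(x))\,u_1(x),\qquad \varpi(t):=C\sum_{j\geq0}c_j\min\{1,2^j/t\}.
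\]
The function $\varpi$ is bounded and decreases to $0$. Now $\E_x[u(Z_n);\tau>n]=u(x)+\E_x\sum_{k<n\wedge\tau}\cL u(Z_k)$. So the limit $V$ exists, and
\begin{equation}\label{Vu}
\sup_n\E_x[u(Z_n);\tau>n]\leq Cu_1(x),\qquad|V(x)-u(x)|\leq\varpi(\delta(x))\,u_1(x).
\end{equation}
Harmonicity follows by dominated convergence. Lemma~\ref{lemu}(iv) gives $V/u\to1$ as $\delta\to\infty$.

Finally, take $M$ such that $V'\geq u_1/2$ on $\{\delta\geq M\}$. The path in (H4) can be chosen without loops. It then has one of finitely many shapes, so its probability is at least $c$. If $z$ is its starting point, reversing it gives $V'(y)\geq cV'(z)\geq c'u_1(y)$.
\end{proof}

\subsection{Survival and displacement of the killed walk}

\begin{lem}\label{lemb}
Uniformly in $x\in E$,
\begin{align}
b_n(x):=\E_x[u_{\sqrt{n+1}}(Z_n);\tau>n]&\leq Cu_1(x)\qquad(n\geq0),\label{bn}\\
\E_x[u(Z_n);\tau>n]&=V(x)+o(u_1(x))\qquad(n\to\infty).\label{unifV}
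\end{align}
\end{lem}

\begin{proof}
Let $m=\lfloor n/2\rfloor$. By the Markov property and Lemma~\ref{lemu}(iii), the event $\{\delta(Z_n)\leq\eps\sqrt n\}$ contributes at most $\theta_n(\eps)b_m(x)$ to $b_n(x)$, where
\[
\theta_n(\eps)=C\sup_{z\in E}\E\big[(1+|S_{n-m}|/\sqrt n)^Q;\ 0<\delta(z+S_{n-m})\leq\eps\sqrt n\big].
\]
For large $n$, a ball of radius $A\sqrt n$ contains at most $C_A\eps n^{d/2}$ lattice points with $0<\delta\leq\eps\sqrt n$. By (\ref{gned}) and uniform integrability, $\lim_{\eps\to0}\limsup_n\theta_n(\eps)=0$.

On $\{\delta>\eps\sqrt n\}$ we have $u_{\sqrt{n+1}}\leq C_\eps u$. Fix $\eps$ small. By (\ref{Vu}) we get $b_n\leq Cu_1+\frac12b_{\lfloor n/2\rfloor}$ for $n\geq n_0$. For $n<n_0$, Lemma~\ref{lemu}(iii) gives $b_n\leq Cu_1$. This proves (\ref{bn}) by induction.

Since $V$ is harmonic, the error in (\ref{unifV}) is at most
\[
\E_x[\varpi(\delta(Z_n))u_1(Z_n);\tau>n]\leq C\big(\theta_n(\eps)+\varpi(\eps\sqrt n)\big)u_1(x).
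\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

For the walk started at $x$, let $M_n=\max_{k\leq n\wedge\tau}|Z_k-x|$.

\begin{lem}\label{tight}
There is a finite function $\omega$ on $[14,\infty)$, tending to $0$ at infinity, such that for all $x\in E$, $n\geq1$ and $A\geq14$,
\begin{equation}\label{T}
\E_x\big[u_{M_n}(x);M_n>A\sqrt n\big]\leq\omega(A)\,u_1(x).
\end{equation}
Moreover, for $n\geq1$ and $t\geq1$,
\begin{equation}\label{surv}
\E_x[u_{M_n}(x);\tau>n]\leq Cu_1(x),\quad \PP_x[\tau>n]\leq C\rho_{\sqrt n}(x),\quad \PP_x[M_\infty\geq t]\leq C\rho_t(x).
\end{equation}
\end{lem}

\begin{proof}
Let $n_j=2^j-1$, and let $j_*$ be the first index with $n_{j_*}\geq n$. Then $2^j\leq n$ for $j<j_*$. Define
\[
\Delta_j=\max_{k\leq2^j}|Z_{n_j+k}-Z_{n_j}|,\qquad t_j=\frac A{14}(2^jn)^{1/4},\qquad Y_j=\sum_{i<j}\Delta_i\mathbf 1_{\{\Delta_i>t_i,\ \tau>n_i\}}.
\]
Summing the geometric series gives $|Z_{n_j}-x|\leq Y_j+6t_j$ on $\{\tau>n_j\}$, and $M_n\leq Y_{j_*}+A\sqrt n/2$. Put $a_j=\E_x[u_{Y_j}(x);Y_j>0]$. On $\{M_n>A\sqrt n\}$ we have $M_n\leq2Y_{j_*}$, so the left side of (\ref{T}) is at most $Ca_{j_*}$.

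For $j<j_*$, let $\eps_j=\E[(2^{-j/2}\Delta_j)^Q;\Delta_j>t_j]$. Since $t_j\geq2^{j/2}$, we have $\eps_j\geq\PP[\Delta_j>t_j]$. The variables $Y_{j+1}$ and $Y_j$ differ only on $\{\Delta_j>t_j,\tau>n_j\}$. On that event there are two cases.
\begin{itemize}
\item[$\ast$] If $\Delta_j\leq Y_j$, then $Y_j>0$ and $u_{Y_{j+1}}(x)\leq Cu_{Y_j}(x)$.
\item[$\ast$] If $\Delta_j>Y_j$, then $|Z_{n_j}-x|\leq7\Delta_j$, and therefore
\[
u_{Y_{j+1}}(x)\leq Cu_{\Delta_j}(Z_{n_j})\leq C(2^{-j/2}\Delta_j)^Q\,u_{2^{j/2}}(Z_{n_j}).
\]
\end{itemize}
Since $\Delta_j$ is independent of the walk up to time $n_j$, (\ref{bn}) gives
\[
a_{j+1}\leq(1+C\eps_j)\,a_j+C\eps_j\,u_1(x),\qquad a_0=0 .
\]
Hence $a_{j_*}\leq(\exp(C\sum_j\eps_j)-1)\,u_1(x)$. By (\ref{FN2}),
\[
\sum_{j<j_*}\eps_j\leq C\sum_{j\geq0}2^{j(1-Q/2)}\,\E\big[|X|^Q;|X|>cA2^{j/2}\big]+CA^{-2}.
\]
By (H3) the right side is finite and tends to $0$ as $A\to\infty$. This proves (\ref{T}).

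On $\{\tau>n,\ M_n\leq14\sqrt n\}$ we have $u_{\sqrt n+M_n}(x)\leq Cu_{\sqrt n}(Z_n)$. So (\ref{bn}) and (\ref{T}) give $\E_x[u_{\sqrt n+M_n}(x);\tau>n]\leq Cu_1(x)$, which contains the first two bounds in (\ref{surv}). The third is trivial for $t<15$. For $t\geq15$, take $n=\lfloor(t/15)^2\rfloor$, write $\PP_x[M_\infty\geq t]\leq\PP_x[\tau>n]+\PP_x[M_n\geq t]$, and use (\ref{T}).
\end{proof}

Cut a path in two halves, apply (\ref{gned}) to the first and reverse the second. This gives
\begin{equation}\label{sup}
\sup_wP_l(w,y)\leq C(l+1)^{-d/2}\rho_{\sqrt{l+1}}(y),\qquad l\geq0,
\end{equation}
and likewise for $\sup_zP_k(x,z)$. Next apply this bound to the longer of two pieces and (\ref{surv}) to the shorter. For all $k,l\geq0$ and $v\in\Lambda$ we get
\begin{equation}\label{conv}
\sum_zP_k(x,z)P_l(z+v,y)\leq C(k+l+1)^{-d/2}\rho_{\sqrt{k+1}}(x)\,\rho_{\sqrt{l+1}}(y).
\end{equation}
Here and below, $P_l$ vanishes when one of its arguments is outside $K$. In particular,
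\begin{equation}\label{diag}
P_n(x,y)\leq CD_n(x,y),\qquad n\geq1 .
\end{equation}
As $d+p>2$, it follows that $\sup_yG(x,y)<\infty$ for every $x$.

\subsection{The local limit theorem}

\begin{lem}\label{bulk}
Uniformly in $z,w\in E$, we have $P_n(z,w)=|\Lambda|u(z)u(w)\kappa_n(z,w)+o(n^{-d/2})$.
\end{lem}

\begin{proof}
The function $\psi(z)=\PP_z[\zeta>1]$ vanishes outside $K$. It is uniformly continuous on $\R^d$, by the exterior cone condition and the interior estimates for the heat equation. By Donsker's theorem, we can couple $S$ and a Brownian motion $B$ started at $0$ so that $\sup_{t\leq n}|S_{\lfloor t\rfloor}-B_t|\leq\eps_n\sqrt n$ with probability at least $1-\eps_n$, where $\eps_n\to0$.

Let $e_n=L\eps_n\sqrt n\,e$. When the coupling succeeds, the survival up to time $n$ of $z-e_n+B$ implies that of $z+S$, which implies that of $z+e_n+B$. The same holds with $z+B$ in the middle. By scaling and the uniform continuity of $\psi$, we obtain
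\begin{equation}\label{donsker}
\E_z[f(Z_n/\sqrt n);\tau>n]-\E_z[f(B_n/\sqrt n);\zeta>n]\longrightarrow0,
\end{equation}
uniformly in $z\in E$ and over any bounded, equi-Lipschitz family of functions $f$.

Fix a small $\eta>0$. Suppose first that $\delta(w)<\eta\sqrt n$. Arguing as for (\ref{sup}) and using (\ref{donsker}) for the reversed walk, we see that both kernels in the statement are at most $Cn^{-d/2}(\sup_{\delta\leq2\eta}\psi+o(1))$.

Suppose now that $\delta(w)\geq\eta\sqrt n$, and let $m=\lfloor\eta^4n\rfloor$. Suppress the killing during the last $m$ units of time. By time reversal and Kolmogorov's inequality, this changes each kernel by at most $C\eta^2n^{-d/2}$. The modified discrete kernel is $\sum_{z'}P_{n-m}(z,z')\PP[S_m=w-z']$. By (\ref{gned}) and (\ref{donsker}), it equals $|\Lambda|$ times the modified Brownian kernel, up to $o(n^{-d/2})$. Letting $\eta\to0$ ends the proof.
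\end{proof}

\begin{proof}[Proof of Theorem~\ref{llt}]
As in \cite{DW15}, we cut the path into pieces and reverse the last one. Fix $\eta<1/14$ and put $N=\lfloor\eta^4n\rfloor$, $m=n-2N$ and $D=D_n(x,y)$. Then
\[
P_n(x,y)=\sum_{z,w}P_N(x,z)\,P_m(z,w)\,P'_N(y,w).
\]
By Lemma~\ref{bulk} and (\ref{surv}), replacing $P_m(z,w)$ by $|\Lambda|u(z)u(w)\kappa_m(z,w)$ costs $o(D)$.

Write $U_x(z)=u_{|z-x|}(x)$. We have
\[
u(z)\leq CU_x(z),\qquad \frac{u(z)}{u_{\sqrt n}(z)}\leq C\,\frac{U_x(z)}{u_{\sqrt n}(x)}.
\]
The second bound follows from the first if $|z-x|\leq\sqrt n$. Otherwise it holds because its left side is at most $1$ and $U_x(z)\geq u_{\sqrt n}(x)$. With (\ref{gauss}) we deduce, for all $z,w\in E$,
\[
u(z)u(w)\,|\kappa_m(z,w)-\kappa_n(x,y)|\leq CD\,\frac{U_x(z)}{u_1(x)}\,\frac{U_y(w)}{u_1(y)}.
\]
If $|z-x|\vee|w-y|\leq\eta\sqrt n$, then (\ref{holder}) improves this by a factor $\eta^\alpha$. We sum over these pairs using (\ref{surv}). We sum over the others using (\ref{surv}) and (\ref{T}) with $A=1/\eta$. The result is
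\[
P_n(x,y)=|\Lambda|\,\kappa_n(x,y)\,\E_x[u(Z_N);\tau>N]\,\E'_y[u(Z_N);\tau>N]+\big[O(\eta^\alpha+\omega(1/\eta))+o(1)\big]D,
\]
where the constant in $O$ does not depend on $\eta$. It remains to apply (\ref{unifV}) and (\ref{gauss}), and to let $\eta\to0$.
\end{proof}

\subsection{Uniqueness}

By Theorem~\ref{tail}(ii), the asymptotic of $G$ may fail under the hypotheses of Theorem~\ref{uniq}, so we cannot use it. We rely instead on a monotonicity property of Choquet--Deny type. For convex cones, under a communication condition, this property and the idea of its proof are due to Ignatiouk-Robert \cite{IR}. We give a martingale proof that works under (H4).

\begin{lem}\label{mono}
Assume {\rm(H4)} and let $h\geq0$ be harmonic. Then $h(x+\xi)\geq h(x)$ for all $x\in E$ and $\xi\in\Gamma\cap\Lambda$.
\end{lem}

\begin{proof}
We may suppose that $h(x)>0$. We work under the law $\PP^h$ of the Doob $h$-transform started at $x$. Since $G$ is finite, this chain visits each finite set finitely often. Since $K+\xi\subset K$, the process $T_n(\xi)=h(Z_n+\xi)/h(Z_n)$ is a non-negative supermartingale. Let $T(\xi)$ be its limit. By Fatou's lemma it suffices to prove that $T(\xi)\geq1$ almost surely.

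\smallskip
$\ast$ \emph{We first show that $\delta(Z_n)\to\infty$.} By (\ref{gned}) the free walk is irreducible on $\Lambda$. Hence there is $M$ such that any $z,z'\in E\cap\{\delta\geq M\}$ with $|z-z'|\leq A$ are joined in $K$ by a path of probability at least $c_A>0$. Indeed, the broken line through $z$, $z+LAe$, $z'+LAe$ and $z'$ lies in $\{\delta\geq M\}$. It can be followed by bounded lattice moves, each realized by a fixed path.

Fix $M_0$ and let $\mathcal S=\{y\in E:\delta(y)\leq M_0\}$. Choose $v\in\Lambda$ with $(\mathcal S+v)\cap K=\emptyset$, and a path $\pi$ of the free walk from $0$ to $v$, with positive probability and length $l$. Next choose $\xi_0\in\Gamma\cap\Lambda$ so far along $e$ that $y+\xi_0+\pi$ lies in $\{\delta\geq M\}$ for every $y\in K$. By (H4) and the previous paragraph, $h(y+\xi_0+v)\geq ch(y)$ for all $y\in E$ outside a finite set $\mathcal F$.

For $y\in\mathcal S$, the path $y+\xi_0+\pi$ stays in $K$, while $y+\pi$ does not. Hence for $y\in\mathcal S\setminus\mathcal F$,
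\[
h(y+\xi_0)\geq\E_y[h(Z_l+\xi_0);\tau>l]+c\,h(y).
\]
It follows that $\E^h[T_{n+l}(\xi_0)]\leq\E^h[T_n(\xi_0)]-c\,\PP^h[Z_n\in\mathcal S\setminus\mathcal F]$. Summing over $n$ shows that $\mathcal S$ is visited finitely often.

\smallskip
$\ast$ \emph{We now identify the limit.} For fixed $k$, we have $h(z+\xi)\geq P_k(z+\xi,z)h(z)$, and $P_k(z+\xi,z)\to\PP[S_k=-\xi]$ as $\delta(z)\to\infty$. So $T(\xi)\geq\sup_k\PP[S_k=-\xi]>0$. Applying this to $j\xi$ with $k=j^2$, we get from (\ref{gned}) that
\[
T(j\xi)\geq c_\xi\,j^{-d}\quad\text{for large }j.
\]
Pick $k$ with $\PP[S_k=\xi]>0$. Given the past, the $\PP^h$-probability that $Z_{n+k}=Z_n+\xi$ is $P_k(Z_n,Z_n+\xi)T_n(\xi)$, which has a positive limit. By the conditional Borel--Cantelli lemma, $Z_{n+k}=Z_n+\xi$ for infinitely many $n$. For these $n$,
\[
T_n((j+1)\xi)=T_{n+k}(j\xi)\,T_n(\xi).
\]
Therefore $T(j\xi)=T(\xi)^j$ for all $j\geq1$. The polynomial lower bound forces $T(\xi)\geq1$.
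\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniq}]
Let $h\geq0$ be harmonic. Fix $x,x_0\in E$ with $V(x_0)>0$. In this proof constants may depend on $h$, $x$ and $x_0$.

Let $n$ be large and $y\in\Lambda\cap\sqrt n\,\cB$. Theorem~\ref{llt} and (\ref{gauss}) give $P_n(x_0,y)\geq cn^{-(d+p)/2}$. Lemma~\ref{mono} gives $h(y)\geq h(z)$ for all $z\in E$ with $|z|\leq\sqrt n$. Since $h(x_0)=\sum_yP_n(x_0,y)h(y)$, we conclude that $h(z)\leq C(1+|z|)^p$ on $E$.

Now put $\theta=V(x)/V(x_0)$ and write
\[
h(x)-\theta h(x_0)=\sum_{y\in E}\big[P_n(x,y)-\theta P_n(x_0,y)\big]h(y).
\]
By Theorem~\ref{llt} and (\ref{holder}), the bracket is $o(n^{-(d+p)/2})$ uniformly in $y$. So for fixed $A$, the terms with $|y|\leq2A\sqrt n$ contribute $o(1)$. For large $n$ the other terms contribute at most $C\omega(A)$ in absolute value, by (\ref{T}) and Lemma~\ref{lemu}(ii). Letting $n\to\infty$ and then $A\to\infty$ gives $h(x)=\theta h(x_0)$.
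\end{proof}

\section{Asymptotic of the Green functions}\label{sec4}

\noindent\textit{\textbf{Sketch of the proof of Theorem~\ref{main}.}}
We sort the paths from $x$ to $y$ into three classes. Those with more than $\eps R^2$ steps give the main term, by Theorem~\ref{llt}. The shorter ones with no jump of order $R$ are negligible. The remaining ones are bounded by a sum which resembles $\cJ$, but has the unknown Green function on both sides of the jump. The main point is that a pointwise bound is needed on one side only, an averaged bound being enough on the other. This leads to a linear inequality for the best constant in the pointwise bound, and (\ref{N}) makes that inequality a contraction.

Below, all paths stay in $K$, and the \emph{weight} of a set of paths is the sum of their probabilities. We write $G_N=\sum_{n\leq N}P_n$ and
\[
\overline g(x,y)=\frac{u_1(x)u_1(y)}{u(x)u(y)}\,g(x,y)=u_1(x)u_1(y)\int_0^\infty\kappa_t(x,y)\,\mathrm dt .
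\]
Note that $H(x,y)=R^2D_{R^2}(x,y)$. Unless otherwise stated, $R$ is large.

\para{Contribution of the long paths.}
By (\ref{gauss}) and Lemma~\ref{lemu}(ii), the quantity $u_1(x)u_1(y)\kappa_t(x,y)$ is at most $CR^{-2}H(x,y)$ for $t\leq R^2$. It is at least $cR^{-2}H(x,y)$ for $R^2\leq t\leq2R^2$. Hence
\begin{equation}\label{gH}
cH(x,y)\leq\overline g(x,y)\leq CH(x,y)+C\int_{R^2}^\infty D_t(x,y)\,\mathrm dt .
\end{equation}
Fix $\eps\in(0,1/2)$. For $n>\eps R^2$, (\ref{gauss}) gives $D_n(x,y)\leq C_\eps u_1(x)u_1(y)\kappa_n(x,y)$. By Theorem~\ref{llt} and (\ref{holder}), uniformly in such $n$,
\[
P_n(x,y)=|\Lambda|\big[V(x)V'(y)+o(u_1(x)u_1(y))\big]\int_n^{n+1}\kappa_t(x,y)\,\mathrm dt .
\]
Summing over $n$, we find that uniformly as $R\to\infty$,
\begin{equation}\label{long}
G(x,y)-G_{\eps R^2}(x,y)=|\Lambda|\,\frac{V(x)V'(y)}{u(x)u(y)}\,g(x,y)+\big(O(\eps)+o(1)\big)\,\overline g(x,y).
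\end{equation}

\para{Contribution of the short paths without long jumps.}
Let $\nu=(d+Q)/2$ and $\gamma=\min\{\gamma_\nu,1\}/10$. Consider the paths from $x$ to $y$ of length $n\leq R^2$ whose jumps are all at most $\gamma R$. At time $k=\lfloor n/2\rfloor$, such a path is at distance at least $R/2$ from $x$ or from $y$.

In the first case, stop it when it leaves $\Ball(x,R/4)$. It must then travel more than $R/8$ by time $k$. By (\ref{surv}), the strong Markov property, (\ref{FN}) and (\ref{sup}), the weight of these paths is at most
\[
C\rho_R(x)\,(n/R^2)^\nu\,n^{-d/2}\rho_{\sqrt n}(y)\leq CR^{-2}H(x,y).
\]
The second case follows by time reversal. Every other path can be cut at a jump longer than $\gamma R$. Therefore, for $1\leq N\leq R^2$,
\begin{equation}\label{short}
G_N(x,y)\leq CNR^{-2}H(x,y)+J_{N-1}(x,y),
\end{equation}
where
\[
J_N(x,y)=\sum_{|w-z|>\gamma R}G_N(x,z)\,\mu(w-z)\,G_N(w,y).
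\]
By (\ref{gH}), (\ref{long}) and (\ref{short}), \emph{the asymptotic (\ref{A}) holds uniformly on any set of pairs on which}
\begin{equation}\label{goal}
J_{R^2}(x,y)=o(H(x,y)).
\end{equation}

\para{Contribution of the long jumps.}
For integers $N\geq0$, let
\[
\cK_N=\sup_{x,y\in E}\frac{G_{N\wedge R^2}(x,y)}{H(x,y)},
\]
the supremum being over all pairs, each with its own $R=1\vee|x-y|$. Thus $\cK_N\geq\cK_0=1$.

\begin{lem}\label{key}
There are $C$ and $R_1$ such that for all $N\geq 0$ and all pairs with $R\geq R_1$,
\[
J_{N\wedge R^2}(x,y)\leq C\cK_N\big[\lambda_\gamma(R)H(x,y)+\cJ(x,y)\big].
\]
\end{lem}

\begin{proof}
Fix $x,y$ and put $\widetilde G=G_{N\wedge R^2}$. For $w\in E$, (\ref{diag}) gives
\begin{equation}\label{apriori}
\widetilde G(w,y)\leq\cK_NH(w,y)+C\sum_{1\vee|w-y|^2<n\leq R^2}D_n(w,y).
\end{equation}
Time reversal exchanges $(x,z)$ with $(y,w)$ and preserves $\cK_N$ and $\cJ$. So it suffices to bound the terms of $J_{N\wedge R^2}$ with $|z-x|\leq|w-y|$. Let $c_0\in(0,1/4)$ be a small constant, to be fixed below.

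\smallskip
$\ast$ \emph{Terms with $|w-y|>c_0R$.} For $s\geq|w-y|$ we have $u_s(w)\asymp u_s(y)\geq cu_R(y)$, and also $u_R(y)\asymp u_R(x)$. So (\ref{apriori}) gives
\[
\widetilde G(w,y)\leq C\cK_NH(x,y)\,u_1(w)/u_1(x).
\]
For $k\leq R^2$ and $|w-z|>\gamma R$, Lemma~\ref{lemu}(iii) gives $u_1(w)\leq C|w-z|^Q(k+1)^{-Q/2}u_{\sqrt{k+1}}(z)$. By (\ref{bn}),
\[
\sum_{k\leq R^2}\ \sum_{|w-z|>\gamma R}P_k(x,z)\,\mu(w-z)\,u_1(w)\leq C\lambda_\gamma(R)\,u_1(x).
\]
These terms therefore contribute at most $C\cK_N\lambda_\gamma(R)H(x,y)$.

\smallskip
$\ast$ \emph{Terms with $|z-x|\leq|w-y|\leq c_0R$.} Here (\ref{apriori}) gives $\widetilde G(w,y)\leq C\cK_N\cG_R(w,y)$. Let $\Theta_x(t)=\int_t^Rs^{1-d}u_s(x)^{-2}\,\mathrm ds$. By Lemma~\ref{lemu},
\begin{equation}\label{theta}
\begin{gathered}
\cG_R(x,z)\asymp u_1(x)u_1(z)\,\Theta_x(1+|x-z|)\quad\text{if }|x-z|\leq R/4,\\
\Theta_x(t)\leq C_A\Theta_x(t')\quad\text{if }t,t'\leq R/2\text{ and }t'\leq At,
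\end{gathered}
\end{equation}
and likewise with $y$ in place of $x$.

Group the terms according to $v=w-z$ and to the shell $\mathcal A_t=\{z\in E:t/2\leq1+|z-x|<t\}$ containing $z$, where $t\in\{2,4,8,\dots\}$. For each term, $t\leq2(1+|w-y|)$. Let $z'$ be any point of $\mathcal B_t:=x+(\Lambda\cap t\cB)$, and put $w'=z'+v$. Then $w'-w=z'-z$ lies in $\Gamma$ and has norm at most $Ct$. Hence
\[
z',w'\in E,\qquad u_1(w')\geq u_1(w),\qquad |z'-x|+|w'-y|\leq C(1+|w-y|).
\]
We fix $c_0$ so small that the last quantity is at most $R/4$ for large $R$. By (\ref{theta}),
\begin{equation}\label{move}
\cG_R(w,y)\leq C\min_{z'\in\mathcal B_t}\cG_R(z'+v,y).
\end{equation}

Next we bound the time spent in the shell. For times up to $t^2$ we use the last bound in (\ref{surv}), the case $t=2$ being trivial. For later times we use (\ref{diag}). This gives
\[
\sum_{z\in\mathcal A_t}\widetilde G(x,z)\leq Ct^2\rho_t(x)+Ct^du_1(x)u_t(x)\Theta_x(t)\leq C't^du_1(x)u_t(x)\Theta_x(t),
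\]
since $\Theta_x(t)\geq ct^{2-d}u_t(x)^{-2}$ for $t\leq R/2$. The set $\mathcal B_t$ has $\asymp t^d$ points, and $u_1\geq u_t(x)$ on it. So by (\ref{theta}),
\begin{equation}\label{shell}
\sum_{z\in\mathcal A_t}\widetilde G(x,z)\leq C\sum_{z'\in\mathcal B_t}\cG_R(x,z').
\end{equation}
Note that $\cK_N$ does not appear in (\ref{shell}). By (\ref{move}) and (\ref{shell}), each non-empty group $(v,t)$ contributes at most
\[
C\cK_N\sum_{z'\in\mathcal B_t}\cG_R(x,z')\,\mu(v)\,\cG_R(z'+v,y).
\]
The summands are terms of $\cJ(x,y)$, and none is used twice because the sets $\mathcal B_t$ are disjoint. The total is thus at most $C\cK_N\cJ(x,y)$.
\end{proof}

\para{Sufficiency of (\ref{N}).}
Assume (\ref{N}). By (\ref{lambda}) and Lemma~\ref{key}, there is $R_0$, independent of $N$, such that $J_{N\wedge R^2}\leq\frac12\cK_NH$ whenever $R\geq R_0$. For these pairs (\ref{short}) gives
\[
G_{(N+1)\wedge R^2}(x,y)\leq(C+\cK_N/2)\,H(x,y).
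\]
For $R<R_0$ we have $G_{R^2}\leq R_0^2+1\leq CH$, because $H$ is then bounded from below. Therefore $\cK_{N+1}\leq C+\cK_N/2$, and the sequence $\cK_N$ is bounded. A second application of Lemma~\ref{key}, with $N\geq R^2$, gives (\ref{goal}) uniformly on $E\times E$. Hence (\ref{A}) holds uniformly.

\para{Necessity of (\ref{N}).}
Assume that (\ref{A}) holds uniformly.

We first treat the pairs with $d=2$ and $\delta(x)>2R$. For them $H(x,y)\asymp1$ and $\cG_R(x,z)\leq\log(R/(1+|x-z|))$. Applying the Cauchy--Schwarz inequality for each value of $w-z$ gives $\cJ(x,y)\leq CR^2\,\PP[|X|\geq R/2]=o(1)$, as required.

For all other pairs, (\ref{gH}) gives $\overline g\leq CH$. This is clear if $d\geq3$. If $d=2$ and $\delta(x)\leq2R$, it follows from $u_s(x)\asymp(|x|+s)^{p-1}(\delta(x)+s)$, which yields $u_s(x)\geq c(s/R)^{p\wedge1}u_R(x)$ for $s\geq R$.

By Proposition~\ref{propV}, there is $\xi\in\Gamma\cap\Lambda$ such that $V,V'\geq u_1/2$ on $E+\xi$. Shifting both arguments by $\xi$ changes $H$, $\cG_R$ and $D_t$ (for $t\geq1$) by bounded factors only. Comparing (\ref{A}) with (\ref{long}), we thus get
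\begin{equation}\label{small}
G_{\eps R^2}(x+\xi,y+\xi)\leq(C\eps+o(1))\,H(x,y).
\end{equation}

By (\ref{conv}), for any $z,w\in E$, the paths of length $n$ from $z$ to $w$ having a jump longer than $\sqrt n/4$ have weight at most
\begin{equation}\label{onejump}
C\,\PP[|X|>\sqrt n/4]\,D_n(z,w)\sum_{k=1}^n(n/k)^{Q/2}\leq C\lambda_{1/4}(\sqrt n)\,D_n(z,w)=o(D_n(z,w)).
\end{equation}
Combine this with Theorem~\ref{llt} and (\ref{gauss}). There is $n_0$ such that, for $z,w\in E+\xi$ and $n\geq n_0\vee|z-w|^2$, the paths of length $n$ with no such jump have weight at least $cD_n(z,w)$.

Let $G^\circ$ be the weight of the paths of length at most $R^2$ whose jumps are all shorter than $R/2$. Summing the last bound over $n\leq R^2$ gives
\[
G^\circ(z+\xi,w+\xi)\geq c\,\cG_R(z,w),\qquad z,w\in E,\quad|z-w|\leq R/4 .
\]
Hence, with the same range of summation as in (\ref{N}),
\[
\cJ(x,y)\leq C\sum_{z,w}G^\circ(x+\xi,z+\xi)\,\mu(w-z)\,G^\circ(w+\xi,y+\xi).
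\]
Each path counted on the right has exactly one jump of size at least $R/2$, so it is counted once. Its length is at most $2R^2+1$. The paths of length at most $\eps R^2$ are covered by (\ref{small}). For the others $R/2>\sqrt n/4$, so their total weight is $o(H(x,y))$ by (\ref{onejump}). Thus $\cJ\leq(C\eps+o(1))H$ for every $\eps$, which is (\ref{N}). Theorem~\ref{main} is proved.\qed

\begin{proof}[Proof of Proposition~\ref{ab}]
We check (\ref{goal}). Consider (i), and put $r=a+b+d-2$. By (H3), $\PP[|X|>t]=o(t^{-2}/\log t)$. So we may increase $a$ and assume that $r\geq2$. By (\ref{conv}),
\[
\frac{J_{R^2}(x,y)}{H(x,y)}\leq CR^r\,\PP[|X|>\gamma R]\sum_{1\leq k,l\leq R^2+1}(k+l)^{-d/2}k^{-a/2}l^{-b/2}.
\]
Look at the part of the sum where $k\leq l$; the other part is symmetric. If $a<2$, it is at most $C\sum_{l\leq R^2+1}l^{-r/2}$, which is bounded for $r>2$ and is $O(\log R)$ for $r=2$. If $a\geq2$, it is at most $C\sum_ll^{-(d+b)/2}\log(2l)$, which is finite since $d+b>2$. In all cases (\ref{goal}) follows.

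Under (ii), the survival bound in (\ref{surv}) gives
\begin{align*}
J_{R^2}(x,y)&\leq\sup_{|v|>\gamma R}\mu(v)\sum_{k\leq R^2}\PP_x[\tau>k]\sum_{l\leq R^2}\PP'_y[\tau>l]\\
&\leq C\sup_{|v|>\gamma R}\mu(v)\ R^{(a\vee2)+(b\vee2)+d-2}\,H(x,y)=o(H(x,y)).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
One of the points $x,y$ has norm at least $|x-y|/2$. We use (\ref{defq}) for this point and Lemma~\ref{lemu}(ii) for the other. Every pair is then covered by Proposition~\ref{ab}(i), with $(a,b)=(p\vee q,q)$ or $(q,p\vee q)$. This proves (i).

For (ii), let $\Lambda=\mathbb Z^d$. Take $y_k\in E$ at bounded distance from $2^{k+1}\sigma$. Take $x_k\in E$ at bounded distance from $0$ if $p\geq s$, and from $2^k\sigma$ otherwise. Then $|y_k-x_k|\asymp2^k$, and homogeneity gives $H(x_k,y_k)\leq C2^{-kr(s)}$.

Put mass $\theta2^{-kr(s)}$ at each of the points $\pm(y_k-x_k)$, $k\geq1$. Since $r(s)>2$, the total mass and the second moments are finite, and small if $\theta$ is small. Adding a suitable symmetric measure with finite support gives a law $\mu$ satisfying (H2). Its tail is $O(t^{-r(s)})$, so (H3) holds. Keeping only the term $z=x_k$, $w=y_k$ in (\ref{N}), we get
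\[
\cJ(x_k,y_k)\geq c\,\mu(y_k-x_k)\geq c'H(x_k,y_k).
\]
By Theorem~\ref{main}, (\ref{A}) does not hold uniformly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
For fixed $x$ we have $u_t(x)\asymp t^p$ for $t\geq1$, with constants depending on $x$. So Proposition~\ref{ab}(i) applies with $a=p$ and $b=q$. By scaling,
\[
|y|^{2p+d-2}\,\frac{g(x,y)}{u(x)u(y)}=\int_0^\infty\kappa_t\Big(\frac x{|y|},\frac y{|y|}\Big)\,\mathrm dt .
\]
By (\ref{gauss}), the integrand is at most $C\min\{1,t^{-p-d/2}\}$ for large $|y|$. By (\ref{holder}) and (\ref{vertex}), the integral therefore converges, uniformly in the direction of $y$, to
\[
c_K\int_0^\infty t^{-p-d/2}\exp(-1/2t)\,\mathrm dt=\frac2{2p+d-2}.
\]
Under (H4) we have $u_1(y)\leq CV'(y)$ for large $|y|$, and (\ref{Afixed}) follows. In particular $G(x,y)/G(x_0,y)\to V(x)/V(x_0)$.

Finally, $\PP_x[Z_\tau=z]=\E[G(x,z-X)]$. Put $r=p+q+d-2$. On $\{|X|\leq\eps|z|\}$ we apply (\ref{Afixed}), with $|z-X|=(1+O(\eps))|z|$. The complementary event contributes $o(|z|^{-r})$, because $G(x,\cdot)$ is bounded. Its contribution to $\E[V'(z-X)]$ is at most $C_\eps\E[|X|^p;|X|>\eps|z|]=o(|z|^{p-r})$. Letting $\eps\to0$ gives the formula for the absorption probabilities.
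\end{proof}

\end{document}
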